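\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\DD}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bK}{\mathbf K^{\rm ext}}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Path-integral formulas for arbitrary multiplicative functionals]{Path-integral formulas for arbitrary multiplicative functionals of determinantal and Pfaffian ensembles}
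\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin, Corwin and Remenik showed, under trace class hypotheses, that the Fredholm determinant of an extended kernel at finitely many times equals a Fredholm determinant with a ``path-integral'' kernel. Our first result extends their formula to continuous time and to arbitrary multiplicative functionals, and removes the analytic hypotheses on the kernel. If the one-particle dynamics satisfies a local Harnack inequality, the formula holds for every bounded multiplicative functional localized in a compact set, and for every $[0,1]$-valued one whose Fredholm series converges absolutely. Our second result is the corresponding theorem for Pfaffian processes. The examples include the Airy line ensemble, the Pearcey and sine processes, the GOE--GUE transition, and jump counts for infinitely many non-colliding random walks.
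\end{abstract}

\maketitle

\section{Introduction}

The Airy line ensemble $\mathcal A_1>\mathcal A_2>\cdots$ describes the edge of many systems of non-intersecting paths \cite{PS,CH}. Its positions at times $\ell=t_1<\dots<t_n=r$ form a determinantal point process. Hence, if
\begin{equation}\label{eq:cyl}
F(\gamma)=\prod_{i=1}^n\big(1-q_i(\gamma(t_i))\big)
\end{equation}
for suitable functions $q_i$, the expectation of $\prod_jF(\mathcal A_j)$ is the Fredholm determinant of an extended kernel on $L^2(\{t_1,\dots,t_n\}\times\R)$. A second expression, which goes back to Pr\"ahofer and Spohn \cite{PS} (see also \cite{PrS}), is
\begin{equation}\label{eq:airy}
\EE\Big[\prod_{j\ge1}F(\mathcal A_j)\Big]=\det\big(I-K_{\Ai}+W^Fe^{(r-\ell)H}K_{\Ai}\big)_{L^2(\R)}.
\end{equation}
Here $K_{\Ai}$ is the Airy kernel, $H=-\partial_x^2+x$, and
\[
W^Ff(x)=\EE_{b(\ell)=x}\Big[F(b)\,e^{-\int_\ell^rb(s)\,ds}f(b(r))\Big]
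\]
for a Brownian motion $b$ with diffusion coefficient $2$. Neither side of \eqref{eq:airy} refers to the special form \eqref{eq:cyl}. This raises the question of which functionals, and which ensembles, obey such a formula.

Borodin, Corwin and Remenik \cite[Theorem 3.3]{BCR} gave an answer for functionals of the form \eqref{eq:cyl}. They identified the algebraic properties of an extended kernel which are responsible for \eqref{eq:airy}, and proved the identity under a list of boundedness and trace class conditions (their Assumptions 1 and 3). Variants of that theorem appear in \cite{MQR,MR}. For finitely many paths on a finite planar graph, \cite[Theorem 2.2]{BCR} also allows functionals of the edges.

In continuous time the formula has been obtained one model at a time, by refining the mesh and proving convergence in trace norm. This was done for barriers and the Airy$_2$ and Airy$_1$ processes \cite{CQR,QR}, for non-intersecting bridges and Airy processes with wanderers \cite{NR,LNR}, and for the KPZ fixed point \cite{MQR}. Bounded continuous potentials were treated in \cite{BCR} for Dyson Brownian motion and the Airy line ensemble. Recently Quastel and Rodriguez \cite{QRo} treated the Airy line ensemble with compactly supported integrable potentials which are bounded below.

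We will see that no such case by case analysis is needed. The algebraic properties alone imply the formula, for all multiplicative functionals at once.

\subsection{Determinantal processes in continuous time}\label{sec:det}

Let $X$ be a locally compact second countable Hausdorff space with a Radon measure $\mu$, and let $\cT$ be an open interval of times. The one-particle dynamics is a conservative Feller process $b$ on $X$, weighted by a locally bounded Borel potential $V$. We suppose that the operators
\[
W_{s,t}f(x)=\EE_{b(s)=x}\Big[e^{-\int_s^tV(u,b(u))\,du}f(b(t))\Big],\qquad s<t,
\]
have finite, jointly Borel kernels $W_{s,t}(x,y)\ge0$ with respect to $\mu$, and that these satisfy $W_{s,t}W_{t,u}=W_{s,u}$. We set $W_{t,t}=I$. Products of kernels are integrals against $\mu$, and $*$ denotes the transpose.

Our first assumption is a local Harnack inequality. It concerns only the one-particle dynamics.

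\begin{assumption}\label{as:harnack}
For each compact $C\subset X$ and $s_0<s_1\le s_2<s_3$ in $\cT$ there are a finite set $Z\subset X$ and a constant $c$ such that, for $s\in[s_1,s_2]$, $u\in C$ and $x,y\in X$,
\[
W_{s,s_3}(u,y)\le c\sum_{z\in Z}W_{s_0,s_3}(z,y),\qquad
W_{s_0,s}(x,u)\le c\sum_{z\in Z}W_{s_0,s_3}(x,z).
\]
\end{assumption}

For Brownian motion in a locally bounded potential this is the usual parabolic Harnack inequality \cite{AS}. For a Feller chain on a countable discrete space with counting measure it holds with $Z=C$, because $W_{s,t}(u,u)$ is locally bounded below.

The second assumption is algebraic.

\begin{assumption}\label{as:alg}
The real Borel kernels $L_{s,t}$, $s,t\in\cT$, satisfy
\[
L_{s,t}=W_{s,s'}\,L_{s',t'}\,W_{t',t}\qquad\text{for }s\le s',\ t'\le t,
\]
the integrals being absolutely convergent.
\end{assumption}

The associated extended kernel is
\[
K^{\rm ext}(s,x;t,y)=L_{s,t}(x,y)-\mathbf 1_{s<t}W_{s,t}(x,y).
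\]
In the notation of \cite{BCR}, $L_{t,t}=K_t$ and $L_{s,t}=W_{s,t}K_t$. Assumption \ref{as:alg} then expresses their right-invertibility and reversibility relations; see Remark \ref{rem:alg}. We call $K^{\rm ext}$ the \emph{correlation kernel} of a family $(\xi_t)_{t\in\cT}$ of point processes on $X$ if, at any finite set of times, the correlation functions are the principal minors of $K^{\rm ext}$.

Fix $[\ell,r]\subset\cT$, and let $\DD$ be the set of points of its dyadic subdivisions. Let $\Omega$ be the space of c\`adl\`ag paths $[\ell,r]\to X$. Let $\WW$ be the $\sigma$-finite law of $b$ started from $\mu$ at time $\ell$, weighted by $e^{-\int_\ell^rV}$.

A \emph{multiplicative functional} is a family of complex Borel functions $F_{s,t}$ of $\gamma|_{[s,t]}$, for $s<t$ in $\DD$, such that $F_{s,u}=F_{s,t}F_{t,u}$. We write $F=F_{\ell,r}$. For a compact set $C$, let $\gamma^C$ be the path $\gamma$ with all values outside $C$ replaced by a cemetery point $\partial$. The functional is \emph{localized in $C$} if $F_{s,t}$ depends only on $\gamma^C|_{[s,t]}$ and equals $1$ when $\gamma^C\equiv\partial$ on $[s,t]$.

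Besides \eqref{eq:cyl}, the examples include exponentials of integrals of Borel potentials, of local times and of stochastic integrals, products over the jumps of the path, and the indicator that the closure of the graph misses a closed space-time set. Remark \ref{rem:perfect} covers functionals which are defined only almost everywhere.

For bounded $F$, let $W^F(x,y)$ be the density of $(\gamma(\ell),\gamma(r))$ under $F\,\WW$, and put
\[
\Delta_F=W_{\ell,r}-W^F.
\]
The \emph{path-integral kernel} is $\Delta_FL_{r,\ell}=K_\ell-W^FW_{r,\ell}K_\ell$. Its Fredholm series is
\begin{equation}\label{eq:series}
\det(I-\Delta_FL_{r,\ell})_{L^2(X)}=\sum_{N\ge0}\frac{(-1)^N}{N!}\int_{X^{2N}}\det\big[L_{r,\ell}(y_a,x_b)\big]_{a,b=1}^N\prod_{a=1}^N\Delta_F(x_a,y_a)\,d\mu^{\otimes2N}.
\end{equation}
We say that it \emph{converges absolutely} if it is finite when each integrand is replaced by its modulus and the signs $(-1)^N$ are dropped.

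\begin{theorem}\label{thm:det}
Under Assumptions \ref{as:harnack} and \ref{as:alg}, suppose that $K^{\rm ext}$ is the correlation kernel of $(\xi_t)$. Then $(\xi_t)_{t\in[\ell,r]}$ has a modification which is a system of non-intersecting paths, and
\begin{equation}\label{eq:main}
\EE\Big[\prod_{\gamma\in\xi}F(\gamma)\Big]=\det\big(I-K_\ell+W^FW_{r,\ell}K_\ell\big)_{L^2(X)}
\end{equation}
for every multiplicative functional of either of the following two kinds.
\begin{enumerate}
\item[(a)] $F$ is bounded and localized in a compact set. In this case the series on the right always converges absolutely.
\item[(b)] All $F_{s,t}$ take values in $[0,1]$, and the series on the right converges absolutely.
\end{enumerate}
\end{theorem}

Systems of non-intersecting paths, and products over them, are defined in Section \ref{sec:products}. If $\xi$ is given from the outset by a locally finite ensemble of c\`adl\`ag paths, no two of which jump at the same time, the product is the ordinary one.

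Part (a) imposes no growth, smoothness, symmetry or trace class condition on $L$, and no regularity condition on $F$. It does not require $\xi$ to be a limit of finite ensembles. Part (b) says that, for $[0,1]$-valued functionals, the formula is true whenever its right-hand side converges absolutely.

\subsection{Pfaffian processes}

Ensembles of non-intersecting paths with a free boundary lead to Pfaffian point processes \cite{St,BR}. To cover them we add two further families of real Borel kernels, with $(L^\pm_{s,t})^*=-L^\pm_{t,s}$, and we supplement Assumption \ref{as:alg} by the absolutely convergent relations
\begin{equation}\label{eq:pfalg}
\begin{aligned}
L^+_{s,t}&=W_{s,s'}\,L^+_{s',t'}\,W_{t,t'}^*&&\text{for }s\le s',\ t\le t',\\
L^-_{s,t}&=W_{s',s}^*\,L^-_{s',t'}\,W_{t',t}&&\text{for }s'\le s,\ t'\le t.
\end{aligned}
\end{equation}
The extended kernel and the path-integral kernel are now
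\[
\bK(s,x;t,y)=\begin{pmatrix}L^+_{s,t}(x,y)&K^{\rm ext}(s,x;t,y)\\-K^{\rm ext}(t,y;s,x)&L^-_{s,t}(x,y)\end{pmatrix},\qquad
\bA_F=\begin{pmatrix}\Delta_FL^+_{r,r}\Delta_F^*&\Delta_FL_{r,\ell}\\-(\Delta_FL_{r,\ell})^*&L^-_{\ell,\ell}\end{pmatrix}.
\]
The kernels produced by the Pfaffian Eynard--Mehta theorem of \cite{BR} have the form $\bK$. Absolute convergence is understood as in \eqref{eq:series}, with the determinant replaced by the Pfaffian $\Pi_N$ of \eqref{eq:Pi} below.

\begin{theorem}\label{thm:pf}
Under Assumptions \ref{as:harnack} and \ref{as:alg} and \eqref{eq:pfalg}, suppose that the correlation functions of $(\xi_t)$ are the Pfaffians $\pf[\bK(z_a,z_b)]$. Then all the conclusions of Theorem \ref{thm:det} hold, with \eqref{eq:main} replaced by
\[
\EE\Big[\prod_{\gamma\in\xi}F(\gamma)\Big]=\pf(J-\bA_F)_{L^2(X)}.
\]
\end{theorem}

Theorem \ref{thm:det} is the case $L^\pm=0$. Pfaffian kernels in which the initial data enter through a hitting problem occur in \cite{Zh}, but we know of no earlier Pfaffian version of the theorem of \cite{BCR}, even for finitely many times.

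\subsection{Outline}

The proof takes no limit in the mesh. We read the series \eqref{eq:series} as the generating functional of a \emph{signed} point process of independent paths, which are allowed to cross. In Section \ref{sec:finite} we show that the positions of these paths have the extended kernel as their correlation kernel. In Section \ref{sec:cont} we deduce that they have the same law as $\xi$, and that configurations with a collision cancel. Section \ref{sec:ex} contains the examples, whose hypotheses are checked in Appendix \ref{sec:app}.

The cancellation is the path-switching argument of Karlin and McGregor \cite{KM}. Representations of non-colliding diffusions by independent paths with a determinantal weight also appear in the work of Katori \cite{Ka}. Continuity in time was previously known for several particular processes; see \cite{KT,CH}.

\section{Extended and path-integral kernels at finitely many times}\label{sec:finite}

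\subsection{Fredholm Pfaffians}

Let $\bA$ be a $2\times2$ matrix kernel on a measure space $Y$ with $\bA(z,z')=-\bA(z',z)^*$. Following \cite{Ra}, put
\[
\pf(J-\bA)_{L^2(Y)}=\sum_{N\ge0}\frac{(-1)^N}{N!}\int_{Y^N}\pf\big[\bA(z_a,z_b)\big]_{a,b=1}^N\,dz_1\cdots dz_N.
\]
We write $\pf(J-Q\bA)$ when each $dz_a$ is weighted by a function $q(z_a)$. If the diagonal entries of $\bA$ vanish, this is the Fredholm series of its upper right entry.

The two indices of the $a$-th block will be called $a^+$ and $a^-$. We use three elementary facts.
\begin{enumerate}
\item[(P1)] Exchanging two indices changes the sign of a Pfaffian. In particular the blocks may be permuted freely.
\item[(P2)] Each index occurs exactly once in each term. So integrating the variable attached to each index against a kernel commutes with $\pf$, provided the resulting entries converge absolutely.
\item[(P3)] $\pf(M+M')=\sum_S\pm\pf(M|_S)\pf(M'|_{S^c})$, where $S$ runs over the sets of indices of even size \cite{St}.
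\end{enumerate}

For paths $\gamma_1,\dots,\gamma_N$ with $x_a=\gamma_a(\ell)$ and $y_a=\gamma_a(r)$, define
\begin{equation}\label{eq:Pi}
\Pi_N(\gamma_1,\dots,\gamma_N)=\pf\left[\begin{pmatrix}L^+_{r,r}(y_a,y_b)&L_{r,\ell}(y_a,x_b)\\-L_{r,\ell}(y_b,x_a)&L^-_{\ell,\ell}(x_a,x_b)\end{pmatrix}\right]_{a,b=1}^N .
\end{equation}
Thus $a^+$ sits at the end of $\gamma_a$ and $a^-$ at its start. By (P1), $\Pi_N$ is symmetric in the paths and changes sign when two final points are exchanged.

For bounded $F$, the kernel $|\Delta_F|$ is dominated by a multiple of the density of the endpoints under $|\WW|$. So (P2) and Fubini's theorem give
\begin{equation}\label{eq:pathseries}
\pf(J-\bA_F)_{L^2(X)}=\sum_{N\ge0}\frac1{N!}\int\Pi_N\prod_{a=1}^N\big(F(\gamma_a)-1\big)\,\WW(d\gamma_a)
\end{equation}
whenever the right-hand side converges absolutely.

\subsection{Identity between the two Fredholm Pfaffians}

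The result of this subsection needs no topology and no positivity. Here $(X,\mu)$ may be any $\sigma$-finite measure space, and the times are $\ell=t_1<\dots<t_n=r$ with $n\ge2$. The kernels $W_{t_i,t_j}$ may have either sign. We assume the semigroup property, Assumption \ref{as:alg} and \eqref{eq:pfalg} at these times, and that these relations remain absolutely convergent when each $W$ is written as a product of one-step kernels. A path is a point of $X^n$, and $\WW$ has density $\prod_iW_{t_i,t_{i+1}}(\gamma(t_i),\gamma(t_{i+1}))$.

\begin{theorem}\label{thm:finite}
Let $q_1,\dots,q_n$ be bounded measurable functions, let $q(t_i,x)=q_i(x)$, and let $F$ be given by \eqref{eq:cyl}. Suppose that
\begin{equation}\label{eq:finiteabs}
\sum_{N\ge0}\frac1{N!}\int|\Pi_N|\prod_{a=1}^N\Big(\prod_{i=1}^n\big(1+|q_i(\gamma_a(t_i))|\big)-1\Big)\,|\WW|(d\gamma_a)<\infty .
\end{equation}
Then
\[
\pf(J-Q\bK)_{L^2(\{t_1,\dots,t_n\}\times X)}=\pf(J-\bA_F)_{L^2(X)},
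\]
and both series converge absolutely.
\end{theorem}

For $L^\pm=0$ this is the identity of \cite[Theorem 3.3]{BCR}. For completely arbitrary kernels, we do not claim that \eqref{eq:finiteabs} follows from the trace class hypotheses made there. Its advantage is that in the setting of Section \ref{sec:det} it holds automatically for all bounded compactly supported $q_i$, by Proposition \ref{prop:conv}.

\begin{remark}\label{rem:alg}
Assumption \ref{as:alg} follows from the three algebraic properties in \cite[Assumption 2]{BCR} whenever the operators $W_{s,t}$ can be cancelled on the left. It is also the form in which the proof there uses them. Some such form is needed. Let $X$ be a point, $n=2$, $W_{t_1,t_2}=K_{t_1}=W_{t_2,t_1}K_{t_1}=0$ and $K_{t_2}=1$. The three properties then hold, but the two determinants are $1-q_2$ and $1$.
\end{remark}

A \emph{chain} is a non-empty sequence of points of $\{t_1,\dots,t_n\}\times X$ with strictly increasing times. Its weight $w(c)$ is the product of the kernels $W$ between consecutive points. Let $\mathbf L$ be $\bK$ with the terms $W$ deleted. For chains $c_1,\dots,c_N$, let $\Pi(c_1,\dots,c_N)$ be the Pfaffian of $\mathbf L$ whose $a$-th block consists of the $+$ index of the last point of $c_a$ and the $-$ index of its first point.

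\begin{lemma}\label{lem:chain}
For any points $z_1,\dots,z_k$,
\[
\pf\big[\bK(z_a,z_b)\big]_{a,b=1}^k=\sum\Pi(c_1,\dots,c_N)\prod_{a=1}^Nw(c_a),
\]
where the sum is over all partitions of the $k$ labelled points into chains.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
In \eqref{eq:pathseries}, expand
\[
F(\gamma)-1=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}\ \prod_{i\in S}\big(-q_i(\gamma(t_i))\big).
\]
By \eqref{eq:finiteabs} the result converges absolutely, which justifies all the rearrangements below.

Each path now carries a chain, namely its positions at the times in $S$. We integrate out its other coordinates. Those between the points of the chain produce $w(c)$. By (P2), Assumption \ref{as:alg} and \eqref{eq:pfalg}, the remaining ones move the $-$ index from time $\ell$ to the first point of the chain, and the $+$ index from time $r$ to its last point. Hence
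\[
\pf(J-\bA_F)=\sum_{N\ge0}\frac1{N!}\int\Pi(c_1,\dots,c_N)\prod_{a=1}^N\Big(w(c_a)\prod_{z\in c_a}(-q(z))\Big),
\]
the integral being over ordered lists of $N$ chains.

Group the terms by the total number $k$ of points. These points can be labelled in $k!$ ways, and each partition of labelled points into $N$ chains arises from $N!$ ordered lists. By Lemma \ref{lem:chain}, the terms with $k$ points add up to
\[
\frac{(-1)^k}{k!}\int\pf\big[\bK(z_a,z_b)\big]\prod_{a=1}^kq(z_a)\,dz_a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
The entries of $\bK-\mathbf L$ pair $a^+$ with $b^-$ when $z_a$ is strictly earlier than $z_b$, with value $-W(z_a,z_b)$. Expand the Pfaffian in these entries. A monomial selects a set of such pairs in which no index is repeated. Since time increases along each pair, these are exactly the links of a partition into chains.

It remains to find the coefficient. Take one link $(a^+,b^-)$, and bring the two blocks to the front in the order $(a^+,a^-),(b^+,b^-)$. Exchanging $a^-$ and $b^-$ costs a sign and gives $(a^+,b^-),(b^+,a^-)$. The first block contributes $-W(z_a,z_b)$, so the two signs cancel. What is left is the same problem with the blocks of $a$ and $b$ merged into $(b^+,a^-)$. Repeating this for every link gives the stated term.
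\end{proof}

\section{Multiplicative functionals in continuous time}\label{sec:cont}

We return to the setting of the Introduction. We use the following standard properties of Feller processes \cite{Kal}: the strong Markov property, Blumenthal's zero-one law, quasi-left continuity, the absence of fixed jump times, and tightness of the laws started from a compact set. A tuple of independent Feller processes is again Feller.

\subsection{Products over non-intersecting paths}\label{sec:products}

Let $C$ be compact. Two paths \emph{meet in $C$} if $\gamma(t)=\gamma'(t)\in C$ or $\gamma(t-)=\gamma'(t-)\in C$ for some $t$. A finite family of paths is \emph{$C$-regular} if no two of them meet in $C$ and no two jump at the same time. Its \emph{trace} is the function $t\mapsto\sum_\gamma\delta_{\gamma(t)}$.

\begin{lemma}\label{lem:trace}
Let $F$ be a multiplicative functional localized in $C$. If the traces of two $C$-regular families agree on a neighbourhood of $C$ at all times, then $\prod_\gamma F(\gamma)$ has the same value for both.
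\end{lemma}

We call $(\xi_t)_{t\in[\ell,r]}$ a \emph{system of non-intersecting paths} if, for each compact $C$, it agrees on a neighbourhood of $C$ with the trace of a $C$-regular family. For $F$ localized in $C$, we define $\prod_{\gamma\in\xi}F(\gamma)$ as the product over that family. By Lemma \ref{lem:trace} the choice of family does not matter.

Now suppose that all $F_{s,t}$ take values in $[0,1]$. Put
\begin{equation}\label{eq:loc}
F^C_{s,t}(\gamma)=\lim_{n\to\infty}\ \prod_{[u,v]}F_{u,v}(\gamma),
\end{equation}
where the product is over the intervals $[u,v]\subset[s,t]$ of the $n$-th dyadic subdivision for which $\gamma([u,v])\subset C$. These products decrease in $n$, so the limit exists. It is a multiplicative functional localized in $C$. It decreases as $C$ grows, satisfies $F\le F^C\le1$, and equals $F$ on paths contained in $C$. We define
\[
\prod_{\gamma\in\xi}F(\gamma)=\lim_{C\uparrow X}\ \prod_{\gamma\in\xi}F^C(\gamma).
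\]
A c\`adl\`ag path has relatively compact range. So when $\xi$ is the trace of a locally finite ensemble of paths with no simultaneous jumps, this is the ordinary product over the ensemble.

\begin{remark}\label{rem:perfect}
Suppose that $F_{s,u}=F_{s,t}F_{t,u}$ holds only $\WW$-almost everywhere, as for stochastic integrals. For each dyadic interval, consider the sequence of products of $F_{u,v}$ over its subintervals of level $n$. Redefine $F_{s,t}$ to be the eventual value of this sequence for $[s,t]$ if the sequences of all dyadic intervals inside $[s,t]$ are eventually constant, and $0$ otherwise. The new family is multiplicative everywhere, agrees with the old one almost everywhere, and is localized if the old one was. In Theorem \ref{thm:det}(a) it is enough that $F$ be essentially bounded.
\end{remark}

\subsection{Proof of the main theorems}

There are two further ingredients. The first replaces all trace class estimates. For $U\subset X$ open, let $\Omega_U$ be the set of paths which visit $U$.

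\begin{proposition}\label{prop:conv}
Under Assumptions \ref{as:harnack} and \ref{as:alg} and \eqref{eq:pfalg}, for every relatively compact open set $U$ and every $\lambda>0$,
\begin{equation}\label{eq:conv}
\sum_{N\ge0}\frac{\lambda^N}{N!}\int_{\Omega_U^N}|\Pi_N|\,d\WW^{\otimes N}<\infty .
\end{equation}
\end{proposition}

The second says that switching two paths at a collision does not change a multiplicative functional. This needs proof, because the collision time is random and multiplicativity is assumed only at dyadic times.

Let $\mathcal M\subset\Omega^N$ be the set where $\gamma_a(t)=\gamma_b(t)\in C$ for some $a<b$ and some $t$. On $\mathcal M$, let $\tau$ be the first such time, and take the lexicographically first pair which realizes it. Let $\sigma$ exchange the trajectories of these two paths after time $\tau$. This is an involution of $\mathcal M$.

\begin{lemma}\label{lem:switch}
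The involution $\sigma$ preserves $\WW^{\otimes N}$ on $\mathcal M$. For every multiplicative functional, $\prod_aF(\gamma_a)$ is invariant under $\sigma$ almost everywhere. Moreover, almost every family has no simultaneous jumps, and almost every family outside $\mathcal M$ is $C$-regular.
\end{lemma}

The proofs of Lemma \ref{lem:trace}, Proposition \ref{prop:conv} and Lemma \ref{lem:switch} are given in Section \ref{sec:lemmas}.

\begin{proof}[Proof of Theorems \ref{thm:det} and \ref{thm:pf}]
It suffices to treat the Pfaffian case. Fix a compact set $C$ and a relatively compact open set $U\supset C$.

\smallskip\noindent\emph{Step 1: a signed ensemble of paths.}
Let $\cE=\bigsqcup_{N\ge0}\Omega_U^N$. Define a signed measure $\mm$ on $\cE$ by giving it, on $\Omega_U^N$, the density
\begin{equation}\label{eq:janossy}
\frac1{N!}\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\Omega_U^j}\Pi_{N+j}(\gamma_1,\dots,\gamma_N,\omega_1,\dots,\omega_j)\,\WW^{\otimes j}(d\omega)
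\end{equation}
with respect to $\WW^{\otimes N}$. By \eqref{eq:conv} with $1+\lambda$ in place of $\lambda$, we have $\int\lambda^Nd|\mm|<\infty$ for every $\lambda>0$.

Let $G$ be any bounded Borel function on $\Omega$ which equals $1$ off $\Omega_U$. Collecting the terms with a given value of $N+j$, and using the symmetry of $\Pi_{N+j}$, we get
\begin{equation}\label{eq:gen}
\int_\cE\prod_aG(\gamma_a)\,d\mm=\sum_{N\ge0}\frac1{N!}\int_{\Omega_U^N}\Pi_N\prod_a\big(G(\gamma_a)-1\big)\,d\WW^{\otimes N}=\pf(J-\bA_G).
\end{equation}
The series converges absolutely. In particular $\mm(\cE)=1$.

\smallskip\noindent\emph{Step 2: its trace has the law of $\xi$.}
Let $\pi$ send a family in $\cE$ to its trace, restricted to $U$ and to the times in $\DD$. This is a Borel map between standard Borel spaces. Write $\xi^U$ for the same restriction of $\xi$.

Take finitely many times, including $\ell$ and $r$, and Borel functions $q_i:X\to[0,1]$ which vanish off $U$. Condition \eqref{eq:finiteabs} follows from \eqref{eq:conv} with $\lambda=2^n$. By \eqref{eq:gen} and Theorem \ref{thm:finite},
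\[
\int_\cE\prod_a\prod_i\big(1-q_i(\gamma_a(t_i))\big)\,d\mm=\pf(J-Q\bK)=\EE\Big[\prod_i\prod_{x\in\xi_{t_i}}\big(1-q_i(x)\big)\Big].
\]
The last equality comes from expanding the product in correlation functions, which is legitimate because the series converges absolutely. These test functions are closed under multiplication and generate the $\sigma$-algebra. The monotone class theorem therefore gives
\begin{equation}\label{eq:law}
\pi_*\mm=\text{the law of }\xi^U.
\end{equation}
The same argument applies with $\DD$ replaced by any larger countable subset of $[\ell,r]$.

\smallskip\noindent\emph{Step 3: collisions cancel.}
The involution $\sigma$ preserves $\mathcal M\cap\Omega_U^N$, since both switched paths are in $C$ at time $\tau$. It fixes the initial points and exchanges two final points, so it changes the sign of \eqref{eq:janossy}. Let $\cR\subset\cE$ be the Borel set of $C$-regular families. By Lemma \ref{lem:switch}, for every bounded multiplicative functional,
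\begin{equation}\label{eq:cancel}
\int_\cE\prod_aF(\gamma_a)\,d\mm=\int_\cR\prod_aF(\gamma_a)\,d\mm .
\end{equation}
Taking $F=1$ gives $\mm(\cR)=1$.

\smallskip\noindent\emph{Step 4: the modification.}
Let $\cE'\subset\cE$ be the Borel set of families with no simultaneous jumps. It carries $|\mm|$. By right-continuity, the value of $\pi$ determines the trace on $U$, and its left limits, at all times. Hence it determines whether two paths meet in $C$. It follows that $\cE'\cap\pi^{-1}(\pi(\cR))=\cR$.

The set $\pi(\cR)$ is analytic, and so universally measurable. By \eqref{eq:law}, the probability that $\xi^U\in\pi(\cR)$ is $\mm(\cR)=1$. Apply this along a sequence of pairs $(C,U)$ exhausting $X$. We find that almost surely $(\xi_t)_{t\in\DD}$ extends, by vague right limits, to a system of non-intersecting paths. Using \eqref{eq:law} for $\DD\cup\{t\}$ shows that the extension equals $\xi_t$ almost surely for each fixed $t$.

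\smallskip\noindent\emph{Step 5: proof of} (a).
Let $F$ be bounded and localized in $C$. By Step 4 and Lemma \ref{lem:trace}, the Borel function $\mathbf 1_\cR\prod_aF(\gamma_a)$ on $\cE'$ is constant on the fibres of $\pi$. By Lusin's separation theorem \cite[Theorem 14.7]{Ke}, it equals $\Psi\circ\pi$ for some Borel function $\Psi$.

By definition, $\Psi(\xi^U)=\prod_{\gamma\in\xi}F(\gamma)$ almost surely. This variable is integrable, because the law of $\xi^U$ is dominated by $\pi_*|\mm|$. Now \eqref{eq:law}, \eqref{eq:cancel} and \eqref{eq:gen} give
\[
\EE\Big[\prod_{\gamma\in\xi}F(\gamma)\Big]=\int_\cR\prod_aF(\gamma_a)\,d\mm=\int_\cE\prod_aF(\gamma_a)\,d\mm=\pf(J-\bA_F).
\]

\smallskip\noindent\emph{Step 6: proof of} (b).
Apply (a) to the functional $F^C$ of \eqref{eq:loc}, and let $C\uparrow X$. The expectations converge by bounded convergence. On the other side, $0\le1-F^C\le1-F$ and $F^C\to F$ pointwise. Since $1-F\ge0$ and $\Pi_N$ depends only on the endpoints, the hypothesis says exactly that the right-hand side of \eqref{eq:pathseries} converges absolutely for $F$. Dominated convergence in \eqref{eq:pathseries} completes the proof.
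\end{proof}

\begin{remark}
Assumption \ref{as:harnack} entered only through \eqref{eq:conv}. Both theorems therefore hold for an arbitrary Feller dynamics whenever \eqref{eq:conv} does. We do not know whether that condition can be omitted in such generality. We also make no claim about complex functionals which are not localized, or about whether the paths of $\xi$ can escape to infinity.
\end{remark}

\subsection{Proofs of the auxiliary results}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Let $\zeta$ be the common trace near $C$, and fix a time $t$. We claim that, on a small time interval around $t$, $\zeta$ determines those paths $\gamma^C$ which are not identically $\partial$.

Each atom $z\in C$ of $\zeta_t$ is occupied by exactly one path. For a short time after $t$ this is the only path near $z$, so it can be read off from $\zeta$. A path with $\gamma(t)\notin C$ stays outside the closed set $C$ for a short time. In the same way, the atoms of $\zeta_{t-}$ in $C$ determine the pieces just before $t$.

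We must decide how the pieces are joined. If one piece ends at $z$ and another starts at $z$, they belong to the same path, since otherwise two paths would jump at time $t$. Every remaining piece belongs to a path which jumps at time $t$. So there is at most one such piece on each side of $t$, and if both exist they belong to the same path. This proves the claim.

By compactness, the claim holds on every interval $[u,v]$ of a sufficiently fine dyadic subdivision. Hence $\prod_\gamma F_{u,v}(\gamma)$ is the same for the two families. Multiplying over the intervals gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Choose $\ell'<\ell$ and $r'>r$ in $\cT$, and let $\Pi_N'$ and $\WW'$ be the analogues of $\Pi_N$ and $\WW$ on $[\ell',r']$. By (P2) and the algebraic relations, $\Pi_N$ is obtained by integrating $\Pi'_N$ against kernels $W_{\ell',\ell}$ and $W_{r,r'}$. Since these are non-negative,
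\begin{equation}\label{eq:outer}
\int_{\Omega_U^N}|\Pi_N|\,d\WW^{\otimes N}\le\int_{X^{2N}}|\Pi_N'|\prod_{a=1}^Ng(x_a,y_a)\,d\mu^{\otimes2N}.
\end{equation}
Here $g$ is the density of the endpoints under $\WW'$, restricted to paths which visit $\overline U$ during $[\ell,r]$.

We first bound $g$ by a product. Choose a compact $C'\supset\overline U$ such that $b$, started anywhere in $\overline U$, stays in $C'$ for time $r-\ell$ with probability at least $1/2$. Apply Assumption \ref{as:harnack} to $C'$ and the times $\ell'<\ell<r<r'$, and set
\[
\phi(x)=\sum_{z\in Z}W_{\ell',r'}(x,z),\qquad\psi(y)=\sum_{z\in Z}W_{\ell',r'}(z,y).
\]
Let $\tau$ be the first time $t\ge\ell$ with $b(t)\in\overline U$, and let
\[
h(x)=\EE_{b(\ell')=x}\big[e^{-\int_{\ell'}^\tau V};\,\tau\le r\big].
\]
The strong Markov property at $\tau$ and the first Harnack bound give $g(x,y)\le c\,h(x)\psi(y)$. Since $V$ is bounded on $[\ell,r]\times C'$, the strong Markov property and the second Harnack bound give
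\[
h(x)\le c'\int_{C'}W_{\ell',r}(x,u)\,\mu(du)\le c''\phi(x).
\]
Thus $g\le c_0\,\phi\otimes\psi$ for some constant $c_0$.

View the entries of $\Pi_N'$ as the values of a single antisymmetric kernel on $\hat X=X\times\{+,-\}$. Let $M$ be this kernel multiplied, in each of its two variables, by $\psi$ on $X\times\{+\}$ and by $\phi$ on $X\times\{-\}$. Then $M\in L^1(\hat X^2)$. Indeed, this is precisely the absolute convergence of the integrals which represent $L_{\ell',r'}(z,z')$, $L^+_{\ell',\ell'}(z,z')$ and $L^-_{r',r'}(z,z')$ for $z,z'\in Z$. The right-hand side of \eqref{eq:outer} is at most
\[
c_0^N\int_{\hat X^{2N}}\big|\pf[M(e_i,e_j)]_{i,j=1}^{2N}\big|\,de_1\cdots de_{2N}.
\]

Bounding the Pfaffian term by term would give only a finite radius of convergence. We therefore split off a kernel of finite rank, as in Grothendieck's Fredholm theory \cite{Gr}. Given $\varepsilon>0$, write $M=M_0+M_1$ with both parts antisymmetric, $M_0$ of finite rank at most $2k$, and $\|M_1\|_{L^1}\le\varepsilon$. In (P3), the terms with $|S|>2k$ vanish. Each remaining monomial corresponds to a perfect matching in which $j\le k$ pairs are assigned to $M_0$. The last integral is therefore at most
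\[
(2N-1)!!\sum_{j=0}^{\min(k,N)}\binom Nj\|M_0\|_{L^1}^j\,\varepsilon^{N-j}\le c_\varepsilon\,N!\,(N+1)^k(2\varepsilon)^N.
\]
Choosing $\varepsilon<1/(2c_0\lambda)$ proves \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:switch}]
The product of the weights $e^{-\int V}$ is positive and invariant under $\sigma$. So we may take $V=0$ and condition on the starting points.

Independent processes without fixed jump times almost surely have no common jump. Let $D\subset X^N$ be the closed set where two coordinates coincide in $C$. Suppose that the tuple of paths has a left limit in $D$ at some time. Then the hitting times of shrinking open neighbourhoods of $D$ increase to a time not exceeding $r$. By quasi-left continuity the tuple is in $D$ at that time. This proves the last assertion.

If $\tau=r$ then $\sigma$ is the identity. Otherwise, condition on the past up to $\tau$, and call the switched paths $\gamma_1,\gamma_2$. Their futures $\omega_1,\omega_2$ are independent copies of $b$ started from the same point, and they are independent of the other futures. Hence $\sigma$ preserves the measure.

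Write $\gamma_i\oplus\omega$ for the path which follows $\gamma_i$ until $\tau$ and $\omega$ afterwards. Choose $u_n\in\DD$ with $\tau<u_n<r$ and $u_n\downarrow\tau$. Define vectors in $\mathbb C^2$ by
\[
v(\omega)=\big(F(\gamma_1\oplus\omega),F(\gamma_2\oplus\omega)\big),\qquad
v_n(\omega)=\big(F_{\ell,u_n}(\gamma_1\oplus\omega),F_{\ell,u_n}(\gamma_2\oplus\omega)\big).
\]
By multiplicativity, $v=F_{u_n,r}(\omega)\,v_n$.

Let $\Lambda(\omega)$ be the eventual value of the subspace $\mathbb Cv_n(\omega)$ if this sequence is eventually constant, and $\{0\}$ otherwise. When $v\ne0$ we have $\mathbb Cv_n=\mathbb Cv$ for all $n$. Thus $v(\omega)\in\Lambda(\omega)$ in all cases.

Since $v_n$ depends only on $\omega$ up to time $u_n$, the subspace $\Lambda$ is measurable with respect to the germ $\sigma$-field at $\tau$. By Blumenthal's zero-one law it is almost surely constant. So $v(\omega_1)$ and $v(\omega_2)$ almost surely lie on a common line, which means that
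\[
F(\gamma_1\oplus\omega_1)\,F(\gamma_2\oplus\omega_2)=F(\gamma_1\oplus\omega_2)\,F(\gamma_2\oplus\omega_1).\qedhere
\]
\end{proof}

\section{Some examples}\label{sec:ex}

In each example we quote the correlation kernel from the literature. The verifications are collected in Appendix \ref{sec:app}.

\subsection{The Airy line ensemble}

Here $W_{s,t}=e^{-(t-s)H}$ and
\[
L_{s,t}(x,y)=\int_0^\infty e^{-\lambda(s-t)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda .
\]

\begin{corollary}\label{cor:airy}
Formula \eqref{eq:airy} holds for every $[0,1]$-valued multiplicative functional which equals $1$ on the paths staying below some fixed level. It also holds for every bounded multiplicative functional localized in a compact set.
\end{corollary}

Thus the potential in \cite[Section 4.2]{BCR} may be any Borel function with values in $[0,\infty]$ which vanishes below some level. It may be combined with an arbitrary closed obstacle lying above some level.

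\subsection{The Pearcey process}

Here $W_{s,t}=e^{\frac12(t-s)\partial_x^2}$ and \cite{TW}
\[
L_{s,t}(x,y)=\frac1{(2\pi{\rm i})^2}\int_\Gamma du\int_{{\rm i}\R}dv\,\frac{e^{-v^4/4+tv^2/2-yv}}{e^{-u^4/4+su^2/2-xu}}\,\frac1{v-u},
\]
where $\Gamma$ runs from $\pm\infty e^{{\rm i}\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-{\rm i}\pi/4}$. In \cite[Section 4.3]{BCR} the formula is given at finitely many times, subject to the analytic assumptions of that paper.

\begin{corollary}\label{cor:pearcey}
For the Pearcey process, \eqref{eq:main} holds for every bounded multiplicative functional localized in a compact set. In particular it gives the probability that no path meets a given compact subset of space-time.
\end{corollary}

\subsection{The sine process and the GOE--GUE transition}

Let $W_{s,t}=e^{(t-s)\partial_x^2}$ and, for $s,t>0$,
\begin{gather*}
L_{s,t}(x,y)=\frac1\pi\int_0^\pi e^{k^2(s-t)}\cos k(x-y)\,dk,\\
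L^+_{s,t}(x,y)=-\frac1\pi\int_0^\pi k\,e^{k^2(s+t)}\sin k(x-y)\,dk,\qquad
L^-_{s,t}(x,y)=\frac1\pi\int_\pi^\infty\frac{e^{-k^2(s+t)}}k\sin k(x-y)\,dk .
\end{gather*}
Then $K^{\rm ext}$ is the extended sine kernel. The matrix kernel $\bK$ describes, in suitable units, the bulk limit of unitary Dyson Brownian motion started from the GOE \cite{FNH,KNT}.

\begin{corollary}\label{cor:sine}
For these two processes, the formulas of Theorems \ref{thm:det} and \ref{thm:pf} respectively hold for every $[0,1]$-valued multiplicative functional with $\int(1-F)\,d\WW<\infty$. In particular they hold for $F(\gamma)=\exp(-\int_\ell^rh(t,\gamma(t))\,dt)$ with any $0\le h\in L^1([\ell,r]\times\R)$.
\end{corollary}

Both processes have density one. So the condition on $h$ says exactly that the total potential felt by the paths has finite mean.

\subsection{Jumps of non-colliding random walks}

Let $X=\Z$ and $W_{s,t}=e^{(t-s)\mathcal G}$, where $\mathcal Gf(x)=f(x+1)+f(x-1)-2f(x)$. For $0<\kappa<\pi$, the kernel
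\[
L_{s,t}(x,y)=\frac1\pi\int_0^\kappa e^{(s-t)(2-2\cos k)}\cos k(x-y)\,dk
\]
gives the extended discrete sine process, which is a bulk limit of multilayer polynuclear growth \cite{PS,BO}. Let $N_+$ and $N_-$ be the total numbers of jumps $0\to1$ and $1\to0$ during $[\ell,r]$. Let $\mathcal G_{z,w}$ be $\mathcal G$ with its $(0,1)$ entry multiplied by $z$ and its $(1,0)$ entry multiplied by $w$.

\begin{corollary}\label{cor:jumps}
For $|z|,|w|\le1$,
\[
\EE\big[z^{N_+}w^{N_-}\big]=\det\big(I-L_{\ell,\ell}+e^{(r-\ell)\mathcal G_{z,w}}L_{r,\ell}\big)_{\ell^2(\Z)} .
\]
\end{corollary}

\appendix
\section{Proofs for the examples}\label{sec:app}

We use one sufficient condition for absolute convergence. Suppose that
\[
|L_{r,\ell}(y,x)|\le\beta(y)\alpha(x),\qquad|L^+_{r,r}(y,y')|\le\beta(y)\beta(y'),\qquad|L^-_{\ell,\ell}(x,x')|\le\alpha(x)\alpha(x').
\]
Hadamard's inequality gives $|\Pi_N|\le(2N)^{N/2}\prod_a\alpha(x_a)\beta(y_a)$. Hence the series converges absolutely if
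\begin{equation}\label{eq:had}
\int|1-F(\gamma)|\,\alpha(\gamma(\ell))\,\beta(\gamma(r))\,\WW(d\gamma)<\infty .
\end{equation}
In the first three examples $W$ is an explicit Gaussian kernel. Assumption \ref{as:harnack} then holds with $Z=\{0\}$, because the Gaussian on the left of each inequality has strictly smaller variance than the one on the right.

\begin{proof}[Proof of Corollary \ref{cor:airy}]
With $T=t-s$,
\[
W_{s,t}(x,y)=(4\pi T)^{-1/2}e^{-(x-y)^2/4T-T(x+y)/2+T^3/12},
\]
and $W_{s,t}\Ai(\cdot+\lambda)=e^{\lambda T}\Ai(\cdot+\lambda)$. For every $\theta\ge0$ we have $|\Ai(x)|\le c_\theta e^{-\theta x}$. Taking $\theta$ large justifies Fubini's theorem and gives Assumption \ref{as:alg}. The second claim is now Theorem \ref{thm:det}(a).

For the first claim, let $-m$ be the level and take $\alpha(x)=\beta(x)=ce^{-x}$. By the Cauchy--Schwarz inequality, \eqref{eq:had} is at most a constant times
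\[
\int_\R e^{-(2+r-\ell)x}\,\mathbb P_{b(\ell)=x}\Big(\max_{[\ell,r]}b\ge-m\Big)^{1/2}dx .
\]
This is finite, so Theorem \ref{thm:det}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pearcey}]
The heat kernel multiplies $e^{xu}$ by $e^{(s'-s)u^2/2}$ and $e^{-yv}$ by $e^{(t-t')v^2/2}$. The integrand has quartic decay along both contours, and $|v-u|^{-1}$ is integrable near the origin. So Fubini's theorem applies and gives Assumption \ref{as:alg}. Now use Theorem \ref{thm:det}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sine}]
The kernel $W_{s,t}$ multiplies $e^{{\rm i}kx}$ by $e^{-k^2(t-s)}$. This gives Assumption \ref{as:alg} and \eqref{eq:pfalg} on $\cT=(0,\infty)$. All three kernels are bounded at fixed times, so we may take $\alpha$ and $\beta$ constant in \eqref{eq:had}. For a potential $h\ge0$, use $1-e^{-x}\le x$ to get $\int(1-F)\,d\WW\le\|h\|_{L^1}$.
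\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jumps}]
Assumption \ref{as:harnack} holds because $X$ is discrete. Assumption \ref{as:alg} follows as in the previous proof. Let $F$ be the product of a factor $z$ for each jump $0\to1$ and a factor $w$ for each jump $1\to0$. This functional is bounded, multiplicative and localized in $\{0,1\}$. Expanding in the number of jumps shows that $W^F=e^{(r-\ell)\mathcal G_{z,w}}$. Theorem \ref{thm:det}(a) gives the formula.
\end{proof}

\end{document}
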